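# A Fixed Point Approach to the Degree-Associated Reconstruction of Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A degree-associated card of a graph is a vertex-deleted subgraph together with the degree of the deleted vertex. Barrus and West conjectured in 2010 that all but finitely many trees are determined, among all graphs, by two such cards. We prove this conjecture and show that there are exactly two exceptions, of orders 6 and 10. The first part of the paper compares a tree with any graph sharing two of its leaf-deleted subgraphs. Unless the tree is a caterpillar, the resulting partial isomorphism has a fixed point, and the problem reduces to rooted trees. This shows that two leaves suffice outside explicit families. The second part treats the remaining trees.

## 1. Introduction

To measure how much of a graph is recorded in its vertex-deleted subgraphs, or *cards*, one may ask two questions:

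- whether the collection of all cards determines the graph;
- how many well-chosen cards are needed.

The first question is the reconstruction problem of Kelly and Ulam. Kelly [7] solved it for trees, and Harary and Palmer [5] showed that a tree is already determined by the cards obtained by deleting leaves.

The second question leads to the reconstruction number of Harary and Plantholt [6]. Two cards never suffice, as they do not record whether the two deleted vertices are adjacent. Myrvold [10] proved that three cards suffice for every tree with at least five vertices.

This obstruction disappears when each card comes with the degree of the deleted vertex, as proposed by Ramachandran [11]. In this setting Barrus and West [1] showed that two cards determine almost every graph, and every caterpillar but one. They conjectured that two cards determine all but finitely many trees. We prove this conjecture and find all the exceptions.

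A related problem, in which the unknown graph is assumed to be a tree, was studied by Harary and Lauri [4], Welhan [12], and Krasikov, Roditty and Thatte [9]. Here the unknown graph is arbitrary.

Our proof follows the orbits of an isomorphism between two cards. This device comes from the study of pseudo-similar vertices; see Godsil and Kocay [3] and, for trees, Kirkpatrick, Klawe and Corneil [8]. Comparing the branches at the centroid is also classical in tree reconstruction [2, 4, 10].

### 1.1. Main Definitions and Results

All graphs are finite and simple, and $|G|$ denotes the order of $G$.

**Definition 1.1 (Rival).** Let $x,y$ be distinct vertices of a tree $T$. A *rival* for $x,y$ is a graph $G$ with distinct vertices $x',y'$ such that
$$G-x'\cong T-x,\qquad G-y'\cong T-y,\qquad d_G(x')=d_T(x),\qquad d_G(y')=d_T(y).$$
The vertices $x,y$ *determine* $T$ if every rival is isomorphic to $T$.

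The *degree-associated reconstruction number* $\operatorname{drn}(T)$ is the least size of a multiset of degree-associated cards of $T$ that no other graph has. If two vertices determine $T$, then $\operatorname{drn}(T)\le2$.

Let $H_1$ be the tree formed by two adjacent vertices, each adjacent to two leaves. Let $H_2$ be obtained from $H_1$ by subdividing each pendant edge once. Our main result is the following.

**Theorem 1.2.** *Every tree $T$ other than $H_1$ and $H_2$ satisfies $\operatorname{drn}(T)\le 2$. Moreover, $\operatorname{drn}(H_1)=\operatorname{drn}(H_2)=3$.*

A *caterpillar* is a tree whose non-leaf vertices lie on one path. We use two published results.

**Theorem 1.3 (Barrus and West [1]).** *Every caterpillar $T$ satisfies $\operatorname{drn}(T)\le2$, with a single exception, which has six vertices.*

**Theorem 1.4 (Myrvold [10]).** *Every tree with at least five vertices is determined, among all graphs, by some three of its cards.*

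For most trees we prove more than Theorem 1.2 requires. The *special* trees below form an explicit family (Definition 2.8).

**Theorem 1.5.** *Every tree that is neither a caterpillar nor special is determined by two of its leaves.*

## 2. General Theory

### 2.1. Preliminary Observations

**Lemma 2.1.** *If $x$ is a leaf, or if no component of $T-x$ is isomorphic to a component of $T-y$, then every rival for $x,y$ is a tree.*

*Proof.* In the first case a rival is the tree $T-x$ with a pendant vertex added. In the second case, let $G$ be a rival that is not a tree. As $G$ has $|G|-1$ edges, it is disconnected and contains a cycle. Both cards are forests, so this cycle passes through $x'$ and $y'$. Any other component of $G$ is then a component of both cards, a contradiction. ∎

A *point* of a tree is a vertex or the midpoint of an edge. The *branches* at a point $p$ are the components left by deleting this vertex or edge. Each branch is rooted at its vertex nearest to $p$. A tree of order $n$ has a unique *centroid*. This is either a vertex whose branches all have order less than $n/2$, or a midpoint whose two branches have order $n/2$.

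A *limb* is a branch at a midpoint. Two limbs are nested, or are disjoint, or together cover the tree. A limb containing a vertex $v$ contains all but one of the branches at $v$.

In a tree that is not a path, each leaf is joined by a path to the nearest vertex $v$ of degree at least 3. This path, with $v$ omitted, is a *leg carried by* $v$. Its *length* is its number of vertices. A *spider* is a tree with exactly one vertex of degree at least 3.

A tree that is not a caterpillar contains the spider with three legs of length 2. Hence it has at least seven vertices.

### 2.2. Determining Pairs in Rooted Trees

In a rooted tree, a *leaf* is a vertex without children, and the *branches* are the subtrees rooted at the children of the root. Isomorphisms preserve roots. We write $X\prec B$ if $X\cong B-x$ for some leaf $x$ of $B$. Here $X$ may be empty.

We denote by $B^+$ the rooted tree whose only branch is $B$. A *rooted path* is a path rooted at an end. A *fork* is obtained from a rooted path by giving two children to its leaf.

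**Lemma 2.2.** *If $B\prec B^+$, then $B$ is a rooted path.*

*Proof.* Otherwise, let $h$ be the least depth of a vertex of $B$ with at least two children. No vertex of depth $h$ in $B^+$ has two children, and this remains true when a leaf is deleted. ∎

**Definition 2.3.** Leaves $x_1,x_2$ of a rooted tree $R$ form a *determining pair* if $R-x_1\not\cong R-x_2$, and every rooted tree $R'$ with $R-x_1\prec R'$ and $R-x_2\prec R'$ is isomorphic to $R$.

Let $x_i$ lie in the branch $B_i$ of $R$, and put $B_i'=B_i-x_i$. Suppose that $R-x_1\prec R'$ and $R-x_2\prec R'$.

Then $R'$ arises from $R-x_1$ by replacing some $X$ by $X^*$, where $X\prec X^*$ and $X$ is empty or is a branch of $R-x_1$. Likewise, $R'$ arises from $R-x_2$ by replacing some $Y$ by $Y^*$. Comparing the two descriptions of the branches of $R'$ gives an equality of multisets of isomorphism types:
$$\{B_1',\,X^*,\,B_2,\,Y\}=\{B_2',\,Y^*,\,B_1,\,X\}.\tag{2.1}$$
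The empty tree also occurs equally often on both sides, since each side has four terms. Note that if $X\cong B_1'$ and $X^*\cong B_1$, then $R'\cong R$.

In the same way, $R-x_1\cong R-x_2$ holds exactly when $\{B_1',B_2\}=\{B_2',B_1\}$. Thus
$$R-x_1\cong R-x_2\iff B_1\cong B_2\ \text{ and }\ B_1'\cong B_2'.\tag{2.2}$$

**Definition 2.4.** Let $B_1,B_2$ be non-isomorphic rooted trees. Leaves $x_1\in B_1$ and $x_2\in B_2$ are *admissible* if

(a) $B_1-x_1\not\cong B_2-x_2$;

(b) whenever $\{i,j\}=\{1,2\}$ and $B_j\prec B_i$, we have $B_j\cong B_i-x_i$.

**Lemma 2.5.** *Admissible leaves in two non-isomorphic branches of $R$ form a determining pair of $R$.*

*Proof.* The two deletions are non-isomorphic by (2.2). Assume that $|B_1|\ge|B_2|$, and consider (2.1). The types $B_1$ and $B_2'$ are distinct, and neither equals $B_1'$ or $B_2$. Hence
$$\{X^*,Y\}=\{B_1,B_2'\},\qquad \{X,Y^*\}=\{B_1',B_2\}.$$
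We cannot have $Y\cong B_1$, since $|Y^*|\le|B_1|$. So $X^*\cong B_1$. Now either $X\cong B_1'$, or $X\cong B_2$. In the second case $B_2\prec B_1$, so (b) again gives $X\cong B_1'$. Thus $R'\cong R$. ∎

**Lemma 2.6.** *Suppose that all branches of $R$ are isomorphic to a rooted tree $B$ that has a determining pair. Then copies of the two leaves of this pair, taken in any branches, form a determining pair of $R$.*

*Proof.* The two deletions are non-isomorphic by (2.2), and (2.1) becomes
$$\{B_1',X^*,Y\}=\{B_2',Y^*,X\}.$$
Since $B$ has two leaves, $|B|\ge3$. As $|X|\in\{0,|B|-1,|B|\}$, we cannot have $X^*\cong B_2'$. So $Y\cong B_2'$, and by symmetry $X\cong B_1'$. It follows that $X^*\cong Y^*$. Hence $B_1'\prec X^*$ and $B_2'\prec X^*$, and therefore $X^*\cong B$. ∎

It remains to see when admissible leaves exist.

**Lemma 2.7.** *Two non-isomorphic nonempty rooted trees have admissible leaves, unless they are a rooted path and a fork of the same order.*

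*Proof.* If the orders differ, then (a) is automatic, and (b) is met by choosing the leaf of the larger tree suitably.

Suppose that the orders are equal and that no admissible leaves exist. Then all the leaf deletions of the two trees $B_1,B_2$ are isomorphic to a single tree $Z$. We use induction on the order. By (2.2), the branches of $B_i$ are $m_i$ copies of one tree $C_i$.

If $m_1,m_2\ge2$, then both $C_1$ and $C_2$ are isomorphic to a largest branch of $Z$. This gives $B_1\cong B_2$, a contradiction.

If $m_1=m_2=1$, apply the induction hypothesis to $C_1,C_2$.

If, say, $m_1\ge2$ and $m_2=1$, then $Z$ has only one branch. So $m_1=2$ and $|C_1|=1$. Thus $B_1$ and $B_2$ are the fork and the rooted path of order 3. ∎

For a point $p$ of a tree $T$, let $T_p$ be the rooted tree whose branches are the branches of $T$ at $p$. If $p$ is a midpoint, the root of $T_p$ is a new vertex subdividing the edge.

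**Definition 2.8 (Special trees).** A rooted tree is *special* if

1. it is a single vertex; or
2. its branches are rooted paths and forks of one common order, and both kinds occur; or
3. its branches are all isomorphic to one special rooted tree.

It is *mixed* if rule 2 is used in its construction, and *uniform* otherwise. A tree $T$ with centroid $c$ is special, mixed or uniform if $T_c$ is.

**Proposition 2.9.** *Every rooted tree that is not special has a determining pair.*

*Proof.* If all branches are isomorphic, use induction and Lemma 2.6. Otherwise, as rule 2 does not apply, there are two non-isomorphic branches that are not a rooted path and a fork of the same order. Apply Lemmas 2.7 and 2.5. ∎

### 2.3. Fixed Points of Partial Isomorphisms

Let $x,y$ be distinct leaves of a tree $T$ of order $n$, and let $G$ be a rival. Identify $G-x'$ with $T-x$. Then $U=T\cup G$ is a tree of order $n+1$, with $T=U-x'$ and $G=U-x$. Fix an isomorphism
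$$\varphi:T-y\longrightarrow G-y'.$$
It is a partial map on the vertices, the edges and the points of $U$.

**Lemma 2.10.** *If $\varphi$ fixes a point $p$, and $x,y$ form a determining pair of $T_p$, then $G\cong T$.*

*Proof.* We have $G_p-x'=T_p-x$ and $G_p-y'\cong T_p-y$. Hence $G_p\cong T_p$, and so $G\cong T$. ∎

**Lemma 2.11.** *If $T$ is not a caterpillar, then $\varphi$ fixes a point.*

*Proof.* An injective partial map on a finite set splits the set into cycles and chains, with one chain ending at each element outside the domain. Exactly two vertices and two edges of $U$ lie outside the domain of $\varphi$. So there are two chains of vertices and two chains of edges.

Suppose that there is no cycle of vertices. Then there is no cycle of edges either. A chain of edges running between the two vertex chains is a matching. A chain of edges inside one vertex chain has maximum degree at most 2.

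Since $U$ is connected, some edge chain is of the first kind. If both are, then $U$ is a path. Otherwise one vertex chain consists of leaves and the other induces a path. In either case $U$ is a caterpillar, and so is its subtree $T$, a contradiction.

Hence the set $P$ of vertices lying on cycles of $\varphi$ is nonempty. For $a,b\in P$, the path from $a$ to $b$ lies in $T-y$ and is mapped onto the path from $\varphi(a)$ to $\varphi(b)$. All iterates of $\varphi$ are therefore defined on this path, so its vertices belong to $P$. Thus $P$ induces a subtree. The map $\varphi$ is an automorphism of this subtree, and so fixes its centroid. ∎

## 3. Trees Determined by Two Leaves

Throughout this section $T$ is not a caterpillar, so $n\ge7$, and $c$ is its centroid. We first list the places where the fixed point can lie. We then choose one pair of leaves that is determining at each of them.

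A branch at $c$ is *large* if its order is at least $n/2-1$. There are at most two large branches.

### 3.1. Location of the Fixed Point

**Definition 3.1.** A *pivot* is a point with exactly two branches $A,B$, where $B\prec A$.

If a pivot is a midpoint, then $c$ is the root of $A$, and we put $C=B$. If it is a vertex, then $c$ is the midpoint of the edge joining it to $A$, and we put $C=B^+$. In both cases $C$ is a branch at $c$ of order at least $(n-1)/2$, and $A=T-C$. We say that the pivot *belongs to* $C$. At most one pivot belongs to each branch.

**Lemma 3.2.** *In the setting of Section 2.3, one of the following holds.*

1. *The map $\varphi$ fixes $c$ or a pivot.*
2. *Some large branch $C$ contains neither $x$ nor $y$. Moreover, some point has branches $A\supseteq T-C$ and $B\subseteq C$ with $y\in A$ and $B\prec A-y$.*

*Proof.* By Lemma 2.11 there is a fixed point. Let $p$ be one nearest to $c$, and suppose that $p\ne c$. Let $C$ be the branch at $c$ in the direction of $p$, and $A$ the branch at $p$ in the direction of $c$. Then $A\supseteq T-C$, so $|A|\ge n/2$ and $|A|\ge4$. By the choice of $p$, the root of $A$ is not fixed.

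For a branch $X$ of $T$ at $p$, let $X_1$ be $X$ with $y$ removed, if present. Let $X_2$ be $X$ with $x$ and $y'$ removed, if present, and with $x'$ added if it is attached to $X$. The map $\varphi$ sends the branches of $T-y$ at $p$ bijectively to those of $G-y'$ at $p$.

As $|A_1|\ge3$, we have $\varphi(A_1)=B_2$ for some branch $B\ne A$. Necessarily $B\subseteq C$. Put
$$d=|A|-|B|,\qquad r=n-|A|-|B|.$$
From $|A|-1\le|A_1|=|B_2|\le|B|+1$ and $|A|\ge n/2$ we get $0\le r\le d\le2$. Also $d\ne0$, since otherwise $p=c$.

As $r\le 2$, any third branch at $p$ is a single vertex. Since $|A_2|\ge2$, it follows that $\varphi(B_1)=A_2$.

Suppose that $d=1$. Then $A,B$ are the only branches at $p$. Comparing orders shows that $x'$ is attached to one of them. Each of the four changes (removing $y$, removing $x$, adding $x'$, removing $y'$) therefore enters exactly one of the relations
$$A_1\cong B_2,\qquad B_1\cong A_2.$$
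As $d$ is odd, each relation involves an odd number of changes. So one of them involves a single change, and it shows that $B\prec A$. Hence $p$ is a pivot.

Suppose that $d=2$. Then $|A_1|=|B_2|$ forces $y\in A$ and $B_2=B+x'$, so $B\prec A-y$. Similarly $|A_2|=|B_1|$ forces $x\in A$.

We have $|A|\le n/2+1$, so $|C|\ge n-|A|\ge n/2-1$. Finally, $|A\cap C|=|A|+|C|-n\le1$. As $A$ is connected, it can meet $C$ only in the root of $C$, which is not a leaf. So neither $x$ nor $y$ lies in $C$. ∎

### 3.2. Choice of the Leaves

By Lemmas 2.10 and 3.2, two leaves determine $T$ as soon as

- they form a determining pair of $T_c$, and of $T_p$ for every pivot $p$; and
- every large branch contains one of them.

**Lemma 3.3.** *If $T$ has a pivot, then two leaves determine $T$.*

*Proof.* Take a pivot with branches $B\prec A$, belonging to the branch $C_1$ at $c$. Choose a leaf $x_2\in A$ with $A-x_2\cong B$, and let $C_2$ be the branch at $c$ containing $x_2$. By Lemma 2.5, every leaf $x_1\in C_1$ forms with $x_2$ a determining pair at this pivot. Note that $|C_2|\le|C_1|$.

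Suppose that $|C_2|<|C_1|$. Then $c$ is a vertex, $n$ is odd and $|C_1|=(n-1)/2$. No other branch is large, so there is no other pivot. Choose $x_1\in C_1$ with $C_1-x_1\cong C_2$ if this is possible, and arbitrarily otherwise. Then $x_1,x_2$ are admissible in $C_1,C_2$, and we are done.

Suppose that $|C_2|=|C_1|$. Then $C_1,C_2$ are the only branches at $c$. If a pivot belongs to $C_2$, choose $x_1$ for it as $x_2$ was chosen for the first pivot. Otherwise choose any leaf $x_1\in C_1$. The pair is then determining at every pivot.

Put $Z=C_2-x_2$. Whether $c$ is a vertex or a midpoint, the relation $A-x_2\cong B$ says that $C_1\cong Z^+$. If $Z\prec C_1$, then $Z$ is a rooted path by Lemma 2.2. In that case $T-x_2$ is a path and $T$ is a caterpillar. Hence $Z\not\prec C_1$. This gives both $C_1\not\cong C_2$ and $C_1-x_1\not\cong C_2-x_2$. So $x_1,x_2$ are admissible in $C_1,C_2$, and they form a determining pair of $T_c$. ∎

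*Proof of Theorem 1.5.* By Lemma 3.3 we may assume that there is no pivot.

If all branches at $c$ are isomorphic, they are not special. Proposition 2.9 and Lemma 2.6 give a determining pair of $T_c$ lying in two different branches. Large branches occur here only when there are exactly two branches, so this pair determines $T$.

From now on the branches at $c$ are not all isomorphic. There are three cases.

*At most one branch is large.* Let $C_1$ be a branch of maximum order. As $T$ is not special, some branch $C_2\not\cong C_1$ does not form with $C_1$ a rooted path and a fork of the same order. Choose admissible leaves in $C_1,C_2$.

*There are two non-isomorphic large branches.* At most two vertices lie outside them. They are not a rooted path and a fork, since $T$ is not a caterpillar. Choose admissible leaves in these two branches.

*There are two isomorphic large branches $C_1,C_2$.* Then $c$ is a vertex, its third branch is a single leaf $y$, and $|C_1|=|C_2|=n/2-1\ge3$. Let $x$ be any leaf of $C_1$. The leaves $x,y$ are admissible, so they form a determining pair of $T_c$.

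It remains to exclude the second alternative of Lemma 3.2 for this pair. There $C=C_2$, and comparing orders gives $A=T-C_2$ and $B=C_2$. Thus $C_2\prec A-y=C_1^+$. By Lemma 2.2, both $C_1$ and $C_2$ are rooted paths. Then $T$ is a caterpillar, a contradiction. ∎

## 4. Special Trees

In Sections 4.1–4.3, $T$ is special and is not a caterpillar. Every pair of vertices chosen there satisfies the hypothesis of Lemma 2.1, as the orders of the components show. So every rival $G$ is a tree.

### 4.1. Mixed Trees

**Lemma 4.1.** *If $T$ is mixed, then two vertices determine $T$.*

*Proof.* Let $L\ge3$ be the common order of the rooted paths and forks in rule 2. The vertices to which they are attached have degree at least 3, since $T$ is not a caterpillar.

Let $x$ be a leaf of one of the forks. Let $y$ be the neighbour of the leaf in one of the rooted paths. Then $T-y$ consists of an isolated vertex and a tree $T_0$, in which this path has been shortened by two vertices. So $G$ is obtained by attaching a rooted path of order 2 at some vertex $z$ of $T_0$.

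Let $T$ have $\lambda$ leaves. Then $T_0$ has $\lambda$ leaves, while $G-x'\cong T-x$ has $\lambda-1$. Hence $z$ is a leaf of $T_0$, and $x'$ is a leg of length 1 in $G$.

The legs of $T-x$ have lengths $1$, $L-1$ or $L$. Moreover, no vertex of $T-x$ carries both a leg of length 1 and a longer leg.

If $z$ is the end of an unshortened path, then $G-x'$ has a leg of length at least $L+2$. If $z$ is a leaf of a fork, then its neighbour in the fork carries legs of lengths 1 and 3 in $G$. In $G-x'$, either these two legs persist, or there is a leg of length $L+1$. All of these are impossible. So $z$ is the end of the shortened path, and $G\cong T$. ∎

### 4.2. Uniform Trees with Short Legs

Let $T$ be uniform. All its legs have the same length $L$. Call the vertices carrying legs *hubs*. Let $N$ be their number, and let $k\ge2$ be the number of legs at each hub. If $N\ge2$, every hub has degree $k+1$.

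Any two leaves in different branches at the centroid are at distance $\operatorname{diam}T$. If $N\ge3$, then at least two hubs lie outside each such branch. This gives the following.

**Fact 4.2.** *Let $N\ge3$. For every leaf $z$ and every hub $b$, some leaf outside the legs of $b$ is at distance $\operatorname{diam}T$ from $z$.*

**Lemma 4.3.** *If $L=1$, then two vertices determine $T$.*

*Proof.* Here $N\ge3$, as $T$ is not a caterpillar. Let $x$ be a leaf and $y$ a hub, and suppose that a rival $G$ is not isomorphic to $T$.

Then $G$ arises from $T-x$ by attaching a leaf at a vertex other than the neighbour of $x$. So fewer than $N$ vertices of $G$ are adjacent to at least $k$ leaves. Also $\operatorname{diam}G\le\operatorname{diam}T+1$.

Let $T_0$ be $T$ with $y$ and its leaves removed. The tree $G$ also arises by joining $y'$, with its $k$ leaves, to a vertex $z$ of $T_0$. Unless $z$ is a leaf of $T$, this produces $N$ vertices adjacent to at least $k$ leaves. So $z$ is a leaf of $T$. By Fact 4.2, $\operatorname{diam}G\ge\operatorname{diam}T+2$, a contradiction. ∎

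### 4.3. Uniform Trees with Long Legs

Now let $L\ge2$. Fix a hub $b$ and a leg $v_1\dots v_L$, with $v_1$ adjacent to $b$. Put
$$T_0=T-\{v_1,\dots,v_L\},\qquad T_1=T-\{v_2,\dots,v_L\}.$$

**Lemma 4.4.** *If $N=1$, then $b$ and $v_1$ determine $T$.*

*Proof.* Here $k\ge3$. In a rival $G$, the vertex $b'$ has $k$ branches of order $L$, each of which is a path as an unrooted tree. Let $Q$ be the branch containing $v_1'$.

The components of $G-v_1'$ have orders $L-1$ and $|T|-L$. Hence $v_1'$ is the root of $Q$, and $G-Q\cong T_0$. As $v_1'$ has degree 2, the branch $Q$ is a rooted path. The centroids of $G-Q$ and $T_0$ are $b'$ and $b$, so they correspond under the isomorphism. Therefore $G\cong T$. ∎

For $L\ge2$, let $D_L$ be the tree with two hubs at distance $L-1$, each carrying two legs of length $L$. Thus $D_2=H_2$.

**Lemma 4.5.** *If $N\ge2$ and $T\not\cong D_L$, then $v_1$ and $v_2$ determine $T$.*

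*Proof.* A rival $G$ has a limb $R_1$ of order $L$, with root $v_1'$, such that $R_1-v_1'$ is a path and $G-R_1\cong T_0$. It also has a limb $R_2$ of order $L-1$, whose root $v_2'$ has degree at most 2 in $G$, such that $G-R_2\cong T_1$. Identify $G-R_2$ with $T_1$, and let $z$ be the vertex at which $R_2$ is attached.

Since $T_0$ still contains a hub, it is not a path, and
$$\text{every leg of }G-R_1\cong T_0\text{ has length at least }L.\tag{4.1}$$

Suppose first that $z=v_1$. Then $v_1$ and $R_2$ form a limb $Q$ of order $L$. If $Q$ is a rooted path, then $G\cong T$.

Otherwise $Q$ contains a vertex carrying a leg shorter than $L$, so $Q$ meets $R_1$ by (4.1). Two limbs of order $L$ cannot cover $G$, hence $Q=R_1$. Then $R_2=R_1-v_1'$ is a path. Its root has degree at most 2 in $G$, so it is an end of this path. Thus $Q$ is a rooted path, a contradiction.

Suppose now that $z\ne v_1$. Then $v_1$ is a leaf of $G$ adjacent to $b$. At least two branches at $b$ have order at least $L$, so $R_1$ contains neither $b$ nor $v_1$. By (4.1), $b$ has degree 2 in $G-R_1$.

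It follows that $k=2$, that $R_1$ is the other leg of $b$, and that $z$ is neither $b$ nor a vertex of that leg. Since $|R_2|<L$, condition (4.1) also shows that $z$ is a leaf of $T$ and that $R_2$ is a rooted path.

If $N\ge3$, Fact 4.2 gives $\operatorname{diam}(G-R_1)>\operatorname{diam}T\ge\operatorname{diam}T_0$, which is impossible.

If $N=2$, let $t$ be the distance between the hubs. Then $G-R_1$ is a spider with legs of lengths $L,\ 2L-1,\ t+1$, whereas $T_0$ has legs of lengths $L,\ L,\ L+t$. Hence $t=L-1$ and $T\cong D_L$, contrary to the hypothesis. ∎

**Lemma 4.6.** *For $L\ge3$, two vertices determine $D_L$.*

*Proof.* Let $T=D_L$. The card $T-b$ consists of two paths of order $L$ and a spider $S$ with legs of lengths $L,L,L-2$. So in a rival $G$ for any pair containing $b$, the vertex $b'$ has branches $Q_1,Q_2,S$, where $Q_1,Q_2$ are paths as unrooted trees.

Let $L=3$. Choose $b$ and the vertex $v$ between the hubs. Then $G$ consists of $v'$ joined to two paths of order 7. As $b'$ has degree 3, it is a neighbour of $v'$. The orders of its branches show that it is the middle vertex of its path. The vertex $v'$ and the other path form $S$, so $v'$ is also adjacent to the middle vertex of that path. Hence $G\cong T$.

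Let $L\ge4$. Choose $b$ and $v_2$. Then $G$ has a limb $R$ of order $L-1$ with $G-R\cong T_1$. This limb is too small to contain $b'$.

Suppose that $R$ lies in $Q_1$ or $Q_2$, say in $Q_1$. Then $R$ is $Q_1$ without its root, so $Q_1$ is a rooted path. In $G-R$ the vertex $b'$ carries a leg of length 1. It therefore corresponds to $b$, the only such vertex of $T_1$. Restoring this leg gives $G\cong T$.

Suppose that $R$ lies in $S$. Then $R$ consists of the last $L-1$ vertices of a leg of length $L$. So $S-R$ has legs of lengths $L,1,L-2$ at its centre $o$.

The tree $T_1$ has maximum degree 3, attained at exactly two vertices, which are at distance $L-1$. In $G-R$ these must be $b'$ and $o$. Hence $Q_1,Q_2$ are rooted paths, and $b'$ is adjacent to a leaf of $S-R$ at distance $L-2$ from $o$. As $L\ge4$, this leaf is the end of the leg of $S$ of length $L-2$. Again $G\cong T$. ∎

### 4.4. The Two Exceptions

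That some trees need three cards was already known to Barrus and West [1]. We verify the two examples for completeness.

**Lemma 4.7.** *No two vertices determine $H_1$ or $H_2$.*

*Proof.* Suppose first that the two chosen vertices are similar, and let $v$ be one of them.

If $v$ has degree at most 2, delete it and add a non-adjacent twin of a similar vertex on the other side of the central edge. If $v$ has degree 3, delete it and add an adjacent twin of the other vertex of degree 3. In each case the twins give two copies of the required degree-associated card, and the new graph is not the original tree.

For $H_1$, the remaining choice is a leaf and a vertex of degree 3. The spider with legs $1,1,3$ is a rival.

For $H_2$, write $(a,b\mid c,d)$ for the tree with two adjacent vertices carrying legs of lengths $a,b$ and $c,d$. The remaining choices have the following rivals.

| Degrees of the chosen vertices | Rival |
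|---|---|
| 1 and 2 | $(1,2\mid2,3)$ |
| 1 and 3 | $(1,3\mid2,2)$ |
| 2 and 3 | the spider with legs $2,2,5$ |

∎

*Proof of Theorem 1.2.* Lemma 4.7 and Theorem 1.4 give $\operatorname{drn}(H_1)=\operatorname{drn}(H_2)=3$. In particular, $H_1$ is the exception in Theorem 1.3, and that theorem covers every other caterpillar.

Let $T\not\cong H_2$ be a tree that is not a caterpillar. If $T$ is not special, apply Theorem 1.5. If $T$ is mixed, apply Lemma 4.1. If $T$ is uniform, apply Lemmas 4.3–4.6. ∎

## 5. Concluding Remarks

### 5.1. Selected Problems

Lemma 2.11 rests on the fact that a partial isomorphism missing two leaves has only two chains. The same count is available for other graphs with a canonical tree structure. For those graphs the rooted problem also involves the symmetries of the blocks.

**Problem 5.1.** Which cacti, and which outerplanar graphs, are determined by two degree-associated cards?

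For caterpillars the map $\varphi$ may translate the spine and have no fixed point, so Theorem 1.5 says nothing about them.

**Problem 5.2.** Which caterpillars are determined by two of their leaves?
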